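# Reduced B-functions as Legendre transforms: a short proof of the BER theorem for port gradient systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliminating the fast variables of a slow-fast gradient system leads to a sup-inf problem for its B-function. Mielke's reduction theorem states that the result is again the B-function of a gradient system, provided null-saddles exist. We derive this theorem from one identity: the sup-inf is the Legendre transform of the least dissipation needed to sustain a given flux. The identity yields the effective dissipation potential directly, and it shows that steady states suffice even when there is no saddle point. We also give short derivations of the cosh-type potentials for a ternary reaction and for a reactive membrane.

## 1 Introduction

### 1.1 Gradient systems and B-functions

A gradient system (GS) $(X,\mathcal E,\mathcal R)$ consists of a real Banach space $X$, an energy $\mathcal E$, and a dissipation potential $\mathcal R$. The last term means that each $\mathcal R(u,\cdot):X\to[0,\infty]$ is convex, lower semicontinuous, and zero at the origin. With the Legendre transform
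$$\mathcal R^*(u,\xi)=\sup_{x\in X}\big(\langle\xi,x\rangle-\mathcal R(u,x)\big),$$
the evolution is $\dot u\in\partial_\xi\mathcal R^*(u,-\mathrm D\mathcal E(u))$. The *slope* and the *B-function* of the GS are
$$\mathcal S(u)=\mathcal R^*(u,-\mathrm D\mathcal E(u)),\qquad \mathfrak B_{\mathcal E,\mathcal R}(u,\xi)=\mathcal R^*(u,\xi)-\mathcal S(u).$$

### 1.2 Reduction through ports

Suppose that only a part $y=Pu$ of the state and a part $\eta=\mathbb P^*\xi$ of the force are seen on the slow time scale. In [Mie23], convergence in the sense of the energy-dissipation principle leads to the reduced B-function
$$\mathscr B_{\rm red}(y,\eta)=\sup_{Pu=y}\ \inf_{\mathbb P^*\xi=\eta}\ \mathfrak B_{\mathcal E,\mathcal R}(u,\xi).\tag{1.1}$$
The main result of that paper, [Mie23, Thm. 2.16], says that $\mathscr B_{\rm red}$ has *BER structure* if null-saddles exist. This means $\mathscr B_{\rm red}=\mathfrak B_{\mathsf E,\mathsf R}$ for a GS $(Y,\mathsf E,\mathsf R)$.

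The original proof first establishes a three-part criterion for recognizing B-functions. It then checks the three conditions for (1.1): minimality at $\eta=0$, convexity in $\eta$, and vanishing at $\eta=-\mathrm D\mathsf E(y)$. Lower semicontinuity, which is needed to have a Legendre transform, is not discussed there.

We construct $\mathsf R$ instead of recognizing $\mathsf R^*$. The inner infimum in (1.1) asks for an extension of the linear functional $\eta$ below a convex majorant. The Hahn–Banach theorem turns it into a supremum, which merges with the outer one:
$$\mathscr B_{\rm red}(y,\eta)=\sup_{v\in Y}\big(\langle\eta,v\rangle-\mathsf M(y,v)\big),\qquad \mathsf M(y,v):=\inf_{Pu=y}\big(\mathcal R(u,\mathbb Pv)+\mathcal S(u)\big).\tag{1.2}$$
The criterion and the checks of minimality, convexity and lower semicontinuity are then unnecessary. Only the evaluation of one constant remains. A separation argument is implicit in the original approach as well, when $\mathsf R$ is recovered from $\mathsf R^*$. Here it does all the work.

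### 1.3 Earlier work

The duality formula (2.5) below is classical. It appears in [MaM20, Prop. 6.1] and [Mie23, Lem. 2.13]. In [Mie23, Prop. 2.12] it is applied at the force $\eta=-\mathrm D\mathsf E(y)$ to discuss non-equilibrium steady states (NESS), but it does not enter the proof of the reduction theorem. We apply it at all forces and include its proof. Our evaluation of the constant is the same as in [Mie23].

For diffusion, $\mathsf M$ is the cell formula of [AM\*12, LM\*17, PeS23]. Extracting a dissipation potential from such a function follows [MPR14, LM\*17]. The closest recent works are [FrM26] and [HPS26], which split particular cell formulas using $\mathsf R=\mathsf M-\mathsf M(\cdot,0)$. The first treats nonlinear diffusion in an interval and relies on the reduction theorem, quoted there as Theorem 6.1. The second treats linear diffusion in a bounded domain and verifies the splitting directly, with a supremum formula for $\mathsf R^*$. Our observation is that (1.2) proves the abstract theorem, with no convexity of $\mathsf M$ required. A further account of the saddle-point theory by Mielke, cited in [FrM26] as [Mie25], was not available to us.

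Section 2 contains the theorem and its proof. Section 3 is independent of that proof and treats the nonlinear examples of [Mie23].

## 2 BER structure and NESS

We first fix the setting and prove the reduction theorem. Afterwards we weaken its hypothesis and comment on the assumptions.

### 2.1 Port gradient systems and null-saddles

Let $Q\subset X$ be a set of states at which $\mathrm D\mathcal E(u)\in X^*$ exists and $\mathcal S(u)<\infty$, and write $\mathfrak B=\mathfrak B_{\mathcal E,\mathcal R}$. The standing assumption of [Mie23] is that $\mathcal R$ and $\mathcal R^*$ are differentiable. We retain only that
$$\mathcal R(u,\cdot)\ \text{ is finite for all } u\in Q,\tag{2.1}$$
and Remark 2.5 deals with potentials taking the value $\infty$. A finite, convex, lower semicontinuous function on a Banach space is continuous [EkT76, Ch. I, Cor. 2.5], so this applies to $\mathcal R(u,\cdot)$.

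The ports are a map $P:Q\to Y$ into a Banach space and a bounded linear map $\mathbb P:Y\to X$ with adjoint $\mathbb P^*$. The reduced energy $\mathsf E$ is compatible with them:
$$Pu=y\quad\Longrightarrow\quad \mathbb P^*\mathrm D\mathcal E(u)=\mathrm D\mathsf E(y).\tag{2.2}$$
Throughout, $y$ ranges over $P(Q)$, and we set
$$Q_y=\{u\in Q: Pu=y\},\qquad \eta_y=-\mathrm D\mathsf E(y).$$
The extrema over $u$ in (1.1) and (1.2) are taken in $Q_y$.

**Definition 2.1 (Null-saddle).** A pair $(\bar u,\bar\xi)\in Q_y\times X^*$ with $\mathbb P^*\bar\xi=\eta_y$ is a *null-saddle over $y$* if
$$\mathfrak B(u,\bar\xi)\le 0\le\mathfrak B(\bar u,\xi)\qquad\text{for all } u\in Q_y\text{ and all }\xi\text{ with }\mathbb P^*\xi=\eta_y.\tag{2.3}$$

### 2.2 The reduction theorem

We use the Hahn–Banach theorem in the following form [ReS80, Thm. III.5]. If $p:X\to\mathbb R$ is convex, then every linear functional on a subspace that lies below $p$ has a linear extension to $X$ that lies below $p$.

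The *closed convex hull* of a function is the supremum of its continuous affine minorants. A function and its hull have the same such minorants, and hence the same Legendre transform.

**Theorem 2.2 (BER structure, [Mie23, Thm. 2.16]).** *Assume that there is a null-saddle over every $y$. Let $\mathsf R(y,\cdot)$ be the closed convex hull of $\mathsf M(y,\cdot)-\mathsf M(y,0)$. Then $\mathsf R$ is a dissipation potential, and for all $y$ and $\eta\in Y^*$,*
$$\begin{aligned}\mathscr B_{\rm red}(y,\eta)&=\mathsf R^*(y,\eta)-\mathsf R^*(y,-\mathrm D\mathsf E(y)),\\ \mathsf R^*(y,\eta)&=\mathscr B_{\rm red}(y,\eta)-\mathscr B_{\rm red}(y,0).\end{aligned}\tag{2.4}$$

**Proof.** *Step 1: The infimum is a supremum.* Fix $u\in Q$, $\eta\in Y^*$ and $c\in\mathbb R$. The inequality $\mathcal R^*(u,\xi)\le c$ means $\xi\le\mathcal R(u,\cdot)+c$ on $X$. Such a $\xi$ with $\xi\circ\mathbb P=\eta$ exists if and only if $\eta\le\mathcal R(u,\mathbb P\,\cdot)+c$ on $Y$.

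Necessity is clear. Conversely, the last inequality forces $\eta=0$ on $\ker\mathbb P$, so $\eta$ defines a linear functional on $\operatorname{ran}\mathbb P$. Hahn–Banach extends it below $\mathcal R(u,\cdot)+c$, and the extension is continuous because this majorant is. Taking the infimum over the admissible $c$ gives
$$\inf_{\mathbb P^*\xi=\eta}\mathcal R^*(u,\xi)=\sup_{v\in Y}\big(\langle\eta,v\rangle-\mathcal R(u,\mathbb Pv)\big).\tag{2.5}$$
Subtracting $\mathcal S(u)$ and taking the supremum over $u\in Q_y$ proves (1.2).

*Step 2: Reading off the structure.* Since $\mathcal R\ge0=\mathcal R(u,0)$, we have $\mathsf M(y,v)\ge\mathsf M(y,0)\in[0,\infty[$. Thus $\mathsf R(y,\cdot)$ is nonnegative and zero at the origin, so it is a dissipation potential. Now (1.2) reads
$$\mathscr B_{\rm red}(y,\eta)=\mathsf R^*(y,\eta)-\mathsf M(y,0).\tag{2.6}$$
By (2.3) we have $\mathscr B_{\rm red}(y,\eta_y)=0$. Evaluating (2.6) at $\eta=\eta_y$ and at $\eta=0$ gives the two identities in (2.4). ∎

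The slow-fast result [Mie23, Thm. 3.1] is the case
$$X=X_{\rm slow}\times X_{\rm fast},\quad \mathcal E(U,w)=E(U)+e(w),\quad P(U,w)=U,\quad \mathbb Pv=(v,0),\quad \mathsf E=E.\tag{2.7}$$
As stated there, it assumes $\mathscr B_{\rm red}(y,\eta_y)=0$, which is the only consequence of (2.3) that we used. The proof also applies unchanged if $\mathcal S$ is replaced by its lower semicontinuous hull.

### 2.3 Steady states suffice

Formulas (1.2) and (2.6) were obtained without saddle points. They therefore identify the exact condition for a BER structure. Consider the Fenchel–Young gap
$$\Delta(u,v)=\mathcal R(u,\mathbb Pv)+\mathcal R^*(u,-\mathrm D\mathcal E(u))+\langle\mathrm D\mathcal E(u),\mathbb Pv\rangle\ \ge 0.$$
It vanishes precisely at the solutions of the NESS equation
$$\mathbb Pv\in\partial_\xi\mathcal R^*(u,-\mathrm D\mathcal E(u)).\tag{2.8}$$

**Corollary 2.3 (Reduction without saddle points).**

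*(a) $\mathscr B_{\rm red}$ has a BER structure with energy $\mathsf E$ if and only if $\inf_{Q_y\times Y}\Delta=0$ for all $y$.*

*(b) If $(\bar u,\bar v)\in Q_y\times Y$ solves (2.8), then (2.4) holds at $y$, and $\bar v\in\partial_\eta\mathsf R^*(y,-\mathrm D\mathsf E(y))$.*

**Proof.** By (1.2) and (2.2), $\mathscr B_{\rm red}(y,\eta_y)=-\inf_{Q_y\times Y}\Delta$. Every B-function with energy $\mathsf E$ vanishes at $(y,\eta_y)$. Conversely, this vanishing turns (2.6) into (2.4). This proves (a) and the first claim of (b).

Moreover, $\Delta(\bar u,\bar v)=0$ gives $\mathsf M(y,\bar v)\le\langle\eta_y,\bar v\rangle$. Hence
$$\mathsf R^*(y,\eta)-\mathsf R^*(y,\eta_y)=\mathscr B_{\rm red}(y,\eta)\ge\langle\eta-\eta_y,\bar v\rangle\qquad\text{for all }\eta,$$
which is the second claim. ∎

Thus the reduced kinetic relation reproduces the flux of every NESS.

**Example 2.4 (A NESS without a saddle point).** In (2.7) take $X=\mathbb R^2$, $\mathcal E=\frac12(U^2+w^2)$, and
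$$\mathcal R^*(U,w;\Xi,\zeta)=\tfrac12\Xi^2+\tfrac12(\zeta-w\Xi)^2 .$$
For every $U$, equation (2.8) holds with $w=0$ and $v=-U$. So Corollary 2.3 applies, and indeed $\mathscr B_{\rm red}=\frac12\Xi^2-\frac12U^2$. However,
$$\mathfrak B(U,w;-U,\zeta)=\tfrac12(\zeta+wU)^2-\tfrac12w^2(1-U)^2$$
is unbounded above in $w$ for every $\zeta$ when $U>\frac12$. There is no saddle point over such $U$.

### 2.4 Remarks on the assumptions

**Remark 2.5 (Infinite dissipation).** Conservation laws make $\mathcal R$ infinite in some directions. Condition (2.1) was used only for (2.5). It can be dropped if $Y$ is reflexive and $\mathscr B_{\rm red}$ is real-valued, the latter being part of the setting of [Mie23].

To see this, let $\rho(\eta)$ denote the left side of (2.5). It is finite. It is convex as the infimal projection of a convex function, and its Legendre transform is $\mathcal R(u,\mathbb P\,\cdot)$. The weak\* compact sets
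$$\mathbb P^*\{\xi:\ \|\xi\|\le n,\ \mathcal R^*(u,\xi)\le n\},\qquad n\in\mathbb N,$$
cover $Y^*$. By Baire's theorem, $\rho$ is bounded on some ball and hence continuous. Now (2.5) is the identity $\rho=\rho^{**}$.

If $Y$ is not reflexive, the same argument works with $v\in Y^{**}$ and with $\rho^*(v)$ in place of $\mathcal R(u,\mathbb Pv)$. One obtains (2.4) with $\mathsf R(y,\cdot)$ defined on $Y^{**}$.

**Remark 2.6 (The saddle must lie over $y$).** In [Mie23] the saddle problem is posed on the possibly larger set $\{u:\mathbb P^*\mathrm D\mathcal E(u)=-\eta_y\}$, and the proof there takes $P\bar u=y$. We have written this into Definition 2.1. It is automatic if $\mathrm D\mathsf E$ is injective, and it cannot be omitted in general.

For example, take $\mathcal E(U,w)=U$ and $\mathcal R^*=\frac12\Xi^2+\frac12(\zeta-U\Xi)^2$ in (2.7). Then $\eta_y=-1$ for all $y$, and $\bar u=(0,0)$, $\bar\xi=(-1,0)$ is a null-saddle on the larger set. Yet $\mathscr B_{\rm red}(U,-1)=-U^2/2$, so (2.4) fails for $U\neq0$.

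## 3 Explicit reductions for reaction and diffusion

We now evaluate $\mathscr B_{\rm red}$ in the two nonlinear examples of [Mie23]. In both, the energy is a Boltzmann entropy, so $\mathrm D\mathcal E=\log z$, where $z$ is the density divided by its equilibrium value. Put $\mathsf C^*(\zeta)=4\cosh(\zeta/2)-4$.

To a pair $(z,\zeta)$ we attach the factors
$$f=\sqrt z\,\mathrm e^{\zeta/2},\qquad g=\sqrt z\,\mathrm e^{-\zeta/2}.$$
This is the Hopf–Cole transformation known from Schrödinger bridges, see [LéL19]. The factor $g$ alone is used in [Mie23, Sec. 5]. With both factors, the B-functions become bilinear:
$$\sqrt{z_1z_2}\;\mathsf C^*(\zeta_1-\zeta_2)-2(\sqrt{z_1}-\sqrt{z_2})^2=-2(f_1-f_2)(g_1-g_2),\tag{3.1}$$
$$\tfrac12z\,|\zeta'|^2-2\,|(\sqrt z)'|^2=-2f'g'.\tag{3.2}$$
Both identities follow by expanding the right-hand side. On each left-hand side, the subtracted term is the value of the first term at $\zeta=-\log z$.

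### 3.1 From two binary reactions to a ternary one

For the reactions $A+B\rightleftharpoons D$ and $A+D\rightleftharpoons C$, let $a,b,c,w>0$ be the relative densities, with $w$ belonging to the fast species $D$. With $\kappa_1,\kappa_2>0$, the dual potential in [Mie23, Sec. 4.2] is
$$\mathcal R^*=\kappa_1\sqrt{abw}\;\mathsf C^*(\xi_a+\xi_b-\zeta)+\kappa_2\sqrt{acw}\;\mathsf C^*(\xi_a-\xi_c+\zeta).$$

Let $(f_1,g_1)$, $(f_2,g_2)$ and $(f,g)$ be the factors of $(ab,\xi_a+\xi_b)$, $(c/a,\xi_c-\xi_a)$ and $(w,\zeta)$. Set $k_1=\kappa_1$ and $k_2=\kappa_2a$, and let $\bar f,\bar g>0$ be the means of the $f_j$ and $g_j$ with weights $k_j$. By (3.1),
$$\begin{aligned}\mathfrak B&=-2\sum_{j=1,2}k_j(f_j-f)(g_j-g)\\&=-\frac{2k_1k_2}{k_1+k_2}(f_1-f_2)(g_1-g_2)-2(k_1+k_2)(f-\bar f)(g-\bar g).\end{aligned}$$

The product $(f-\bar f)(g-\bar g)$ is nonpositive when $fg=\bar f\bar g$ and nonnegative when $f/g=\bar f/\bar g$. Hence $(w,\zeta)=(\bar f\bar g,\log(\bar f/\bar g))$ is a global saddle point, and $\mathscr B_{\rm red}$ equals the first term in the last line. By (3.1) again, this is the B-function belonging to
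$$\mathsf R^*=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2a}\,\sqrt{a^2bc}\;\mathsf C^*(2\xi_a+\xi_b-\xi_c).$$
The coefficient comes from two conductances in series, as for the two-terminal networks in [PeS23].

### 3.2 A membrane with diffusion and reaction

Let $\kappa,\beta\in\mathrm L^\infty(-1,1)$ with $\operatorname{ess\,inf}\kappa>0$ and $\beta\ge0$. In the notation of [Mie23, Sec. 5.3], $z=\overline Aw$, $\kappa=\overline K/\overline A$ and $\beta=\overline B/\overline A^{1/2}$. For $z\ge0$ with $\sqrt z,\zeta\in\mathrm H^1(-1,1)$, the B-function of the layer is
$$\mathfrak B(z,\zeta)=\int_{-1}^1\Big(\frac\kappa2z|\zeta'|^2+\beta\sqrt z\,\mathsf C^*(\zeta)-2\kappa|(\sqrt z)'|^2-2\beta(\sqrt z-1)^2\Big)\,\mathrm dx.$$
It is convex in $\zeta$, and it is concave in $z$ because the Fisher information is convex.

Define $\mathfrak a(\phi,\psi)=\int_{-1}^1(\kappa\phi'\psi'+\beta\phi\psi)\,\mathrm dx$. Let $H_\pm\in\mathrm H^1$ be $\mathfrak a$-orthogonal to $\mathrm H^1_0$, with $H_\pm(\pm1)=1$ and $H_\pm(\mp1)=0$. The maximum principle gives $H_\pm\ge0$ and $H_++H_-\le1$. Put
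$$M_{\rm eff}=-\mathfrak a(H_+,H_-)=(\kappa H_+')(-1),\qquad M_\pm=\int_{-1}^1\beta H_\pm\,\mathrm dx.$$
These constants are nonnegative, since $H_\pm\ge0$ and $H_+(-1)=0$.

**Theorem 3.1 (Membrane potential, [Mie23, Thms. 5.1 and 5.2]).** *Under the constraints $z(\pm1)=z_\pm>0$ and $\zeta(\pm1)=\zeta_\pm$, the functional $\mathfrak B$ has a global saddle point. Its value is $\mathsf R^*(z_\pm;\zeta_\pm)-\mathsf R^*(z_\pm;-\log z_\pm)$, where*
$$\mathsf R^*(z_\pm;\zeta_\pm)=M_{\rm eff}\sqrt{z_-z_+}\;\mathsf C^*(\zeta_+-\zeta_-)+M_-\sqrt{z_-}\;\mathsf C^*(\zeta_-)+M_+\sqrt{z_+}\;\mathsf C^*(\zeta_+).$$

**Proof.** *Step 1: The saddle point.* By (3.1) and (3.2), $\mathfrak B=-2\mathfrak a(f-1,g-1)$. Let $f_\pm,g_\pm$ be the factors of $(z_\pm,\zeta_\pm)$, and define
$$\bar f=1+(f_--1)H_-+(f_+-1)H_+,\qquad \bar g=1+(g_--1)H_-+(g_+-1)H_+.$$
Pointwise, these are convex combinations of $1$ and the boundary values, so they are bounded away from zero. They are the factors of the admissible pair $(\bar z,\bar\zeta)=(\bar f\bar g,\log(\bar f/\bar g))$.

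For any admissible pair we have $f-\bar f,\ g-\bar g\in\mathrm H_0^1$, and orthogonality gives
$$\mathfrak B(z,\zeta)=\mathfrak B(\bar z,\bar\zeta)-2\mathfrak a(f-\bar f,g-\bar g).$$
Move from $(\bar z,\bar\zeta)$ along the segment towards $(z,\bar\zeta)$ or towards $(\bar z,\zeta)$, with parameter $\theta\downarrow0$. Both differences are $O(\theta)$ in $\mathrm H^1$, so the last term is $O(\theta^2)$. Concavity in $z$ and convexity in $\zeta$ now imply
$$\mathfrak B(z,\bar\zeta)\le\mathfrak B(\bar z,\bar\zeta)\le\mathfrak B(\bar z,\zeta).$$

*Step 2: The value.* Since $H_++H_--1\in\mathrm H_0^1$, we have $\mathfrak a(H_\pm,H_++H_-)=\mathfrak a(H_\pm,1)=M_\pm$. Therefore $\mathfrak a(H_\pm,H_\pm)=M_{\rm eff}+M_\pm$, and
$$\mathfrak a(\bar f-1,\bar g-1)=M_{\rm eff}(f_+-f_-)(g_+-g_-)+\sum_\pm M_\pm(f_\pm-1)(g_\pm-1).$$
Multiplying by $-2$ and applying (3.1) to each term gives the assertion. ∎

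For $\beta=0$ we obtain $M_\pm=0$ and $M_{\rm eff}=\big(\int_{-1}^1\kappa^{-1}\mathrm dx\big)^{-1}$. Short calculations of this case are also given in [Mie23, FrM26].

For constant coefficients and $\sigma^2=\beta/\kappa>0$, we have $H_\pm(x)=\sinh(\sigma\pm\sigma x)/\sinh(2\sigma)$. Hence
$$M_{\rm eff}=\frac{\kappa\sigma}{\sinh(2\sigma)},\qquad M_\pm=\frac{\beta\tanh\sigma}{\sigma}.$$
The constant-coefficient expression for $M_{\rm eff}$ printed in the arXiv version of [Mie23, Thm. 5.2] has an extra factor $\cosh(2\sigma)$, and equals $M_{\rm eff}+M_\pm$. The general formula in that theorem agrees with ours.
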